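# How Good Is Greed? Tight Bounds for Dominating Set in Deterministic Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chauhan, Friedrich and Rothenberger proved that the greedy algorithm approximates Minimum Dominating Set within a constant factor on power-law bounded (PLB-U) graphs with exponent $\beta>2$. They also proved APX-hardness, with a factor close to 1.

We determine the worst-case ratio of the greedy algorithm up to an additive constant for every $\beta>1$. For $\beta>2$ it is $\ln\Lambda\pm O(1)$, where $D$ is an explicit function of the power-law parameters and $\Lambda$ is the power mean of order $\beta-2$ of $D$ and $D/\ln D$. For $1<\beta\le2$ it is $\ln n-\ln\ln n\pm O(1)$.

We then consider arbitrary polynomial-time algorithms, assuming P ≠ NP. For $\beta>2$ the best achievable ratio is $\ln D-\Theta(\ln\ln D)$. The greedy algorithm is optimal to first order, and an LP rounding algorithm beats it in the second-order term. For $1<\beta\le2$ the threshold is $(1-o(1))\ln n$.

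## 1 Introduction

In many large networks the fraction of vertices of degree $k$ decays roughly like $k^{-\beta}$. Brach, Cygan, Łącki and Sankowski [2] turned this observation into a condition that can be tested on a single graph. Their property **PLB-U** groups the degrees into dyadic buckets and bounds the size of each bucket by a power law with exponent $\beta$, shift $t$ and leading constant $c_1$. A second property, **PLB-N**, limits the number of high-degree neighbors of a vertex.

Chauhan, Friedrich and Rothenberger [4] added a lower bound on the bucket sizes, **PLB-L**, and studied approximation algorithms. For $\beta>2$ they showed that the greedy algorithm for Minimum Dominating Set (MDS) has a ratio independent of the size of the graph. Their bound is unbounded as a function of the parameters, whereas their hardness factor stays below $1.01$.

This leaves two questions. What is the true ratio of the greedy algorithm, and can another efficient algorithm do better?

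## 2 Our Contribution

We assume throughout that the parameters $(c_1,\beta,t)$ are *admissible*, meaning that the buckets together have room for more than $n$ vertices. This holds whenever some PLB-U graph without isolated vertices exists. For $\beta>2$ our bounds are expressed through

$$D:=\left(\frac{c_1(t+1)^{\beta-1}}{1-2^{2-\beta}}\right)^{\frac1{\beta-2}}\qquad\text{and}\qquad \Lambda:=\left(\frac{D^{\beta-2}+(D/\ln D)^{\beta-2}}2\right)^{\frac1{\beta-2}}.$$

We fix an arbitrary upper bound $B>2$ on $\beta$. The constants in $O,\Omega,\Theta$ and the meaning of "$D$ large" depend **only on $B$**. The estimates are therefore uniform as $\beta\to2$, $t\to\infty$ or $c_1\to\infty$. A star, as in $O_*(1)$, allows dependence on all three parameters, but never on the size of the graph.

**The greedy algorithm.** The guarantee in [4] is $\log_3(5)\,a\ln(b+1)+1$, with constants $a\ge1+\frac{t+1}{\beta-2}$ and $b\ge2D$. Chauhan, Friedrich and Quinzan [3] obtained $\ln(2ab+1)$, with slightly different constants, for an evolutionary algorithm that simulates greedy steps. Their proof gives $b=(4c_1(t+1)^{\beta-1}/(\beta-2))^{1/(\beta-2)}$; the statement in the arXiv version prints $\beta-1$ as the inner denominator. For $\beta\le3$ the resulting bound is at least $\ln D+\ln(t+1)+\frac{\ln2}{\beta-2}$.

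We first give an explicit bound for all parameters and then find the true ratio.

**Theorem 5.2.** *For $\beta>2$, the greedy algorithm has ratio at most $2+\ln(4D)$ on PLB-U graphs.*

**Theorem 5.5.** *For $\beta>2$ and $D$ large, the worst-case ratio of the greedy algorithm on PLB-U graphs is $\ln\Lambda\pm O(1)$.*

**Theorem 5.6.** *For $1<\beta\le2$, the worst-case ratio of the greedy algorithm on PLB-U graphs with at most $n$ vertices is $\ln n-\ln\ln n\pm O_*(1)$.*

If $D$ is not large, Theorem 5.2 already determines the ratio up to an additive constant. The lower bounds hold for every tie-breaking rule.

**Beating the greedy algorithm.** The power law leaves few vertices over which a fractional solution can spread its weight. Rounding can exploit this.

**Theorem 6.3.** *For $\beta>2$ and $D$ large, a deterministic polynomial-time algorithm approximates MDS on PLB-U graphs within*
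$$\ln D-\min\left\{\tfrac3{\beta-1},\tfrac2{\beta-2}\right\}\ln\ln D+O(1).$$

Since $\ln\Lambda\ge\ln D-\min\{\frac12\ln\ln D,\frac{\ln2}{\beta-2}\}$, this is smaller than the greedy ratio by $\Omega(\ln\ln D)$.

**Hardness of approximation.** For maximum degree $\Delta$, MDS is NP-hard to approximate within $\ln\Delta-O(\ln\ln\Delta)$ [5, 20]. For $\beta\le2$, Gast, Hauptmann and Karpinski [8] proved a lower bound of order $\log n$ in the more rigid model of $(\alpha,\beta)$-power law graphs. On PLB-U graphs we obtain the optimal leading term in both ranges of $\beta$.

**Theorem 7.4.** *For $\beta>2$ and $D$ large, it is NP-hard to approximate MDS within $\ln D-O(\ln\ln D)$ on simple graphs with PLB-U, PLB-L and PLB-N.*

**Theorem 7.6.** *For $1<\beta\le2$ and every $\eta>0$, it is NP-hard to approximate MDS within $(1-\eta)\ln n$ on simple PLB-U graphs.*

Theorems 6.3 and 7.4 show that the threshold for $\beta>2$ is $\ln D-\Theta(\ln\ln D)$. We do not determine the coefficient of $\ln\ln D$.

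| | Earlier work | This paper |
|---|---|---|
| Greedy ratio | $O(t\ln t)$ [4] | $2\ln t\pm O(1)$ |
| Best algorithm | $3\ln t+O(1)$ [3] | $2\ln t-\frac32\ln\ln t+O(1)$ |
| NP-hardness | a factor below $1.01$ [4] | $2\ln t-O(\ln\ln t)$ |

*Table 1: The bounds for MDS in the example $\beta=3$, $c_1=2$, $t\to\infty$.*

**Independent Set and Vertex Cover.** Sections 5.2 and 5.3 record short bounds for the other two greedy algorithms of [4]. For Maximum Independent Set the ratio is constant for every $\beta>1$. For Minimum Vertex Cover the guarantee $2ab+1$ drops to $2+\ln(4D)$. We do not claim that these two bounds are tight.

## 3 Preliminaries and Notation

Our upper bounds hold for loopless multigraphs. All graphs that we construct are simple and have no isolated vertices. We write $N^+(v)$ for the inclusive neighborhood of $v$, $\gamma(G)$ for the size of a minimum dominating set, and $H_k$ for the $k$-th harmonic number. Let $w(v)=\deg(v)+1$ and $w(S)=\sum_{v\in S}w(v)$. In hardness statements the parameters are fixed rationals.

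For a power of two $a\ge1$, *bucket $a$* consists of the vertices with degree in $[a,2a)$. Sums over buckets run over powers of two. For $c_1>0$, $\beta>1$ and $t\ge0$, put

$$\kappa=c_1(t+1)^{\beta-1},\qquad \mu(a)=\kappa\sum_{i=a}^{2a-1}(i+t)^{-\beta},\qquad \sigma=\sum_a\mu(a).$$

The parameters are admissible if $\sigma>1$.

**Definition 3.1 (PLB-U [2]).** An $n$-vertex graph has PLB-U if every bucket $a$ contains at most $n\mu(a)$ vertices.

**Definition 3.2 (PLB-L [4]).** It has PLB-L with constant $c_2>0$ if every bucket $a$, from that of the minimum degree to that of the maximum degree, contains at least $(c_2/c_1)n\mu(a)$ vertices.

**Definition 3.3 (PLB-N [2]).** It has PLB-N with constant $c_3>0$ if no vertex of degree $k$ has more than $c_3\max\{\log n,(t+1)^{\beta-2}k\sum_{i=k}^{n-1}i(i+t)^{-\beta}\}$ neighbors of degree at least $k$.

For $\beta>2$ we abbreviate $\varepsilon=\beta-2$, $\theta=1-2^{-\varepsilon}$ and $L=\ln D$, so that $\kappa=\theta D^\varepsilon$. For a power of two $k$, let

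$$\nu(k)=\sum_{a\ge k}\mu(a),\qquad T(k)=\sum_{a\ge k}2a\,\mu(a),\qquad W(k)=\sum_{a\ge k}(2a-1)\mu(a).$$

In a PLB-U graph, the set $V_k$ of vertices of degree at least $k$ satisfies $|V_k|\le n\nu(k)$ and $w(V_k)\le nT(k)$. For $L\ge1$ we also have $D/\sqrt L\le\Lambda\le D$ and $(D/\Lambda)^\varepsilon\le2$.

**Lemma 3.4.** *Let $\beta>2$. Then $c_1>\frac12$ and $D^\varepsilon>1+\frac1{2(2^\varepsilon-1)}$. For every bucket $a$,*
$$(1+t/a)^{-\beta}\,\theta\left(\frac D{2a}\right)^\varepsilon\le2a\,\mu(a)\le(1+1/a)\,\theta\left(\frac Da\right)^\varepsilon.$$

*Proof.* Comparison with an integral gives $1<\sigma\le c_1(\frac1{t+1}+\frac1{\beta-1})\le2c_1$. From $\mu(a)\le\kappa a^{1-\beta}$ we get $1<\sigma\le\kappa/(1-2^{-1-\varepsilon})$, which rearranges to the second claim.

For $a\le i<2a$,
$$\frac{(1+t/a)^{-\beta}(2a)^{-\varepsilon}}{i(i+1)}\le(i+t)^{-\beta}\le\frac{(1+1/a)a^{-\varepsilon}}{i(i+1)}.$$
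Now use $\sum_{i=a}^{2a-1}\frac1{i(i+1)}=\frac1{2a}$. ∎

**Lemma 3.5.** *Let $\beta>2$, fix $C\ge1$, and let $D$ be large in terms of $B$ and $C$. Then $1/\theta=O(L)$ and $t+1\le2D^{1-1/B}$. For every power of two $k\ge D/L^C$:*

1. $\theta(\frac D{4k})^\varepsilon\le(2k-1)\mu(k)\le2k\mu(k)\le\theta(\frac{2D}k)^\varepsilon$;
2. $W(k)\ge(\frac D{4k})^\varepsilon$, $\;T(k)\le(\frac{2D}k)^\varepsilon$, *and* $\nu(k)\le\frac\theta k(\frac{2D}k)^\varepsilon$;
3. $\mu(a)\ge3^{-B}\frac\theta k(\frac Dk)^\varepsilon$ *for every bucket $a\le k$.*

*Proof.* If $\varepsilon\le1$, then $D^\varepsilon>3/2$ by Lemma 3.4. Hence $\theta\ge\min\{\varepsilon,1\}/2=\Omega(1/L)$. The bound on $t$ follows from $(t+1)^{\beta-1}\le2\kappa\le2D^{\beta-2}$.

It follows that $(t+1)/k=o(\varepsilon)$ as $D\to\infty$. So both $1+1/k$ and $(1+t/k)^\beta/(1-\frac1{2k})$ are at most $2^\varepsilon$, and Lemma 3.4 gives (1). Summing geometric series gives (2).

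For (3), use $\mu(a)\ge\kappa a(2a+t)^{-\beta}$. If $a\ge t$, this is at least $3^{-B}\kappa k^{-1-\varepsilon}$, as claimed. If $a<t$, it is at least $3^{-B}c_1/(t+1)=\Omega(D^{1/B-1})$, whereas the claimed bound is at most $L^{CB}/D$. ∎

## 4 Embedding Graphs into PLB Networks

Each of our lower bounds starts from a difficult graph and adds components until PLB-U holds. The added components must be cheap to dominate. As in [4, 8], we attach the filler vertices to a few vertices of high degree. We use the fact that an $r$-regular simple graph on $s$ vertices exists whenever $r<s$ and $r$ is even.

**Definition 4.1 (Cone).** For powers of two $r<a$, an *$(a,r)$-cone* consists of a *hub* adjacent to $2a-1$ *clients*. The clients induce an $r$-regular graph if $r\ge2$, and an edgeless graph if $r=1$.

The hub lies in bucket $a$ and the clients lie in bucket $r$.

**Lemma 4.2 (Completion Lemma).** *Let $\beta>2$, let $K\ge2$ be a power of two, and let $n$ be large in terms of $K$ and the parameters. Let $G_0$ be a simple graph with all degrees in $[1,K)$ and at most $n\mu(a)$ vertices in each bucket $a$. Suppose that $|V(G_0)|\ge(1-W(K))n$. Then one can add components, in time polynomial in $n$, to obtain a PLB-U graph $G$ with*
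$$\gamma(G)\le\gamma(G_0)+n\nu(K).$$
*If $W(K)>1$ and $|V(G_0)|+n\nu(K)\le n/2$, then $G$ also has PLB-L with $c_2=c_1/(2\sigma)$, and PLB-N.*

*Proof.* Here starred constants may also depend on $K$. Let $\sigma'=\sum_{a<K}\mu(a)$. For a power of two $K'>K$, let $\nu'$ and $W'$ be the parts of the sums $\nu(K)$ and $W(K)$ with $a<K'$. Fix $K'$ so large that
$$\sigma'+\nu'>1,\qquad W'+\nu'>W(K),$$
and such that $W'>1$ if $W(K)>1$.

Let $h(a)$ be the size of bucket $a$ in $G_0$. The free room in the buckets below $K$ is $f=n\sigma'-|V(G_0)|$. Take the largest $\rho\le1$ with $\rho f\le n\min\{1,W'\}$, and give each bucket $r<K$ a quota of $\rho(n\mu(r)-h(r))$ clients.

Add an $(a,r)$-cone as long as some bucket $r<K$ has remaining quota at least $K'$ and some bucket $a\in[K,K')$ has fewer than $\lfloor n\mu(a)\rfloor$ vertices. At the end, either all remaining quotas are below $K'$, or at least $nW'-O_*(1)$ clients have been placed. In both cases every quota is met up to $O_*(1)$. Finally, add cliques on $a+1$ vertices until each bucket $a\in[K,K')$ has between $n\mu(a)-O_*(1)$ and $n\mu(a)$ vertices.

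No bucket exceeds $n\mu(a)$, and
$$|V(G)|\ge|V(G_0)|+\min\{f,n,nW'\}+n\nu'-O_*(1)\ge n.$$
The last step holds for each of the three terms of the minimum, by the choice of $K'$. Thus $G$ has PLB-U. Every new component is dominated by one vertex of degree at least $K$, which gives the bound on $\gamma(G)$.

Under the additional hypotheses, $\rho\ge1/\sigma$ and $|V(G)|\le3n/2$. Every bucket $a<K'$ then has at least $n\mu(a)/\sigma-O_*(1)\ge|V(G)|\mu(a)/(2\sigma)$ vertices, which is PLB-L. For any fixed $c_3>0$ and large $n$, PLB-N holds because all degrees are below $K'\le c_3\log n$. ∎

**Lemma 4.3.** *Let $1<\beta\le2$, and let $G_0$ be a simple graph without isolated vertices and with sufficiently many edges. In polynomial time one can add $O_*(1)$ cones to obtain a PLB-U graph with $\Theta_*(|E(G_0)|)$ vertices.*

*Proof.* Every bucket satisfies $a\mu(a)\ge g:=\kappa(2+t)^{-2}$. Fix $\eta\in(0,\frac12)$ and $K$ with $(1-\eta)\sum_{a<K}\mu(a)>1$, and let $n=\lceil2|E(G_0)|/(\eta g)\rceil$. Give bucket $a$ the capacity $n\mu(a)$. The graph $G_0$ uses at most $2|E(G_0)|/a\le\eta n\mu(a)$ of it.

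There is a constant $\delta\in(0,g/2]$ such that, while fewer than $n$ clients have been added, some bucket below $K$ has room for $2\delta n$ more. Each bucket $a\in[K,\delta n]$ has room for $\lfloor gn/(2a)\rfloor\ge gn/(4a)$ hubs, whose cones hold at least $gn/4$ clients.

Using the $\lceil4/g\rceil$ highest of these buckets, add cones until at least $n$ clients have been placed. Each cone has $\Theta_*(n)$ clients, so $O_*(1)$ cones suffice. ∎

## 5 Greedy Algorithms

The *gain* of $v$ is the number of undominated vertices in $N^+(v)$. The greedy algorithm picks a vertex of maximum gain until every vertex is dominated. Let $S$ be its output, let $\mathrm{OPT}$ be a minimum dominating set, and let $\gamma=|\mathrm{OPT}|$. We apply the charging argument of Johnson and Lovász [10, 11] only to the late part of the run.

**Lemma 5.1.** *Let $F$ be the set of vertices picked with gain more than $k$, and let $z=|F\cap\mathrm{OPT}|$. Then*
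$$F\subseteq V_k,\qquad w(F)\ge n-k\gamma,\qquad |S|\le|F|+H_k(\gamma-z).$$

*Proof.* A gain above $k$ requires degree at least $k$. Gains never increase, so $F$ is picked first. Assign each vertex not dominated by $F$ to a vertex of $\mathrm{OPT}\setminus F$ that dominates it. This gives at most $\gamma-z$ groups, each of size at most $k$. In particular, $F$ dominates at least $n-k\gamma$ vertices.

Spread the unit cost of each later pick evenly over the vertices that it newly dominates. While a group has $i$ undominated members, the maximum gain is at least $i$. So each group pays at most $H_k$. ∎

### 5.1 Minimum Dominating Set

**Theorem 5.2.** *For $\beta>2$, the greedy algorithm has ratio at most $2+\ln(4D)$ on PLB-U graphs.*

*Proof.* Lemma 3.4 implies $2D(2^\varepsilon-1)\ge1$: use $D>1$ if $\varepsilon\ge1$, and $D\ge D^\varepsilon$ otherwise. Let $k$ be the power of two in $[2D,4D)$. By the same lemma,
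$$T(k)\le\left(1+\tfrac1{2D}\right)2^{-\varepsilon}\le1.$$
Hence $w(V_k)\le n\le w(\mathrm{OPT})$. As $V_k$ consists of the heaviest vertices, this forces $|V_k|\le\gamma$. (This step is Slater's bound; see [9].) Lemma 5.1 gives $|S|\le(1+H_k)\gamma$. ∎

To approach this bound, the greedy algorithm must avoid most of $\mathrm{OPT}$. The high buckets must then hold two nearly disjoint sets, each dominating almost everything. This is why $\Lambda$ replaces $D$. The matching construction adapts the classical bad instances for greedy set cover [10, 18].

**Definition 5.3 (Trap).** A *trap* has *clients* arranged in $m$ rows and $s$ columns. Each row has a *center* adjacent to all its clients, and arbitrary edges between clients of the same row are allowed. The clients are partitioned into *blocks*, such that a block meeting column $i$ has at least $i+3$ clients. Each block has a *decoy* adjacent to all its clients. Each decoy is also adjacent to one of a set of additional vertices called *guards*. There are no other edges.

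**Lemma 5.4.** *The centers and guards dominate a trap. If a trap is a union of components of a graph, the greedy algorithm picks all its decoys.*

*Proof.* The first claim is immediate. Suppose that only decoys and guards have been picked from the trap so far, and that some decoy remains. The undominated clients are exactly those in the blocks of the remaining decoys.

Let $i$ be the last column containing an undominated client. Its decoy has gain at least $i+3$. Every center has gain at most $i+1$, and every client has gain at most $i+2$. So the algorithm continues, and its next pick in the trap is again a decoy or a guard. ∎

**Theorem 5.5.** *For $\beta>2$ and $D$ large, the worst-case ratio of the greedy algorithm on PLB-U graphs is $\ln\Lambda\pm O(1)$.*

*Proof of the upper bound.* Choose powers of two $k\in[16\Lambda,32\Lambda)$ and $K\in(kL/4,kL/2]$. Let $F$ and $z$ be as in Lemma 5.1. By Lemma 3.5,
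$$T(k)+T(K)\le(8/k)^\varepsilon\big(D^\varepsilon+(D/L)^\varepsilon\big)=2(8\Lambda/k)^\varepsilon\le2-2\theta,$$
and $|F|\le n\nu(k)\le2\theta n/k$.

Both $F$ and $\mathrm{OPT}\cap V_k$ are subsets of $V_k$ of weight at least $n-k\gamma$. Therefore
$$2n-2k\gamma-nT(k)\le w(F\cap\mathrm{OPT})\le nT(K)+Kz.$$
It follows that $2k\gamma+Kz\ge2\theta n\ge k|F|$. Since $K/k\le L/2\le H_k$, we obtain $|F|\le2\gamma+H_kz$. Lemma 5.1 now gives
$$|S|\le(H_k+2)\gamma\le(\ln\Lambda+7)\gamma.$$

*Proof of the lower bound.* Choose powers of two $k\in(\Lambda/16,\Lambda/8]$ and $K\in(kL/2,kL]$. Let $k_0=k/A$, where $A$ is the least power of two with $A\ge6^B$.

**Step 1: The traps.** For powers of two $a\in[k,K)$ and $r\in[2,k)$, a trap of type $(a,r)$ is built as follows.

- There are $s=2a-5$ columns, and each row induces an $(r-2)$-regular graph. So the clients have degree $r$.
- Each column $i\le k_0-5$ is cut into blocks of size $i+3$. We call their decoys *small*.
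- All other columns are cut into blocks of size $2a-2$.
- Each guard is adjacent to $2a-2$ decoys.

Choose the number of rows so that all divisions are exact.

Per row there are $\lambda_0=H_{k_0-2}-H_3=\ln\Lambda\pm O(1)$ small decoys. Their degrees lie in $[5,k_0)$, and each bucket receives at most 2 of them per row. The centers, the other decoys and the guards all lie in bucket $a$. Per row they number at most
$$1+\frac{2a-k_0}{2a-2}+\frac{\lambda_0+1}{2a-2}\le2.$$
The total number $v_a$ of vertices per row does not depend on $r$, and $2a\le v_a\le4a$.

**Step 2: There is enough room.** Put
$$X=\tfrac12\sum_{k\le a<K}v_a\mu(a),\qquad Y=\sum_{2\le r<k}\mu(r).$$
We claim that
$$X=O(1),\qquad Y=\Omega(1),\qquad \min\{X,Y\}>1-W(K).\tag{1}$$

By Lemma 3.5, $X\le T(k)=O(1)$ and
$$X+W(K)\ge\tfrac12\big(W(k)+W(K)\big)\ge\left(\frac\Lambda{4k}\right)^\varepsilon>1.$$

The claims about $Y$ are trivial if $Y\ge1$. Otherwise $\mu(2)<1$, so $\kappa<(t+2)^B$ and $D^\varepsilon=\kappa/\theta\le(t+2)^{O(\ln L)}$. Let $u=2^{-B-1}(t+1)$. By Bernoulli's inequality,
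$$L^\varepsilon=(D^\varepsilon)^{(\ln L)/L}\le(t+2)^{O((\ln L)^2/L)}\le1+u/2.$$
On the other hand,
$$\frac\sigma{\mu(1)}=\sum_{i\ge1}\left(\frac{1+t}{i+t}\right)^\beta\ge1+2^{-B}\lfloor t+1\rfloor\ge1+u.$$
Since $u=\Omega(1)$, we get $\mu(1)/\sigma\le(1-\Omega(1))L^{-\varepsilon}$. Also $\nu(k)=O(1/k)=o(L^{-\varepsilon})$. Hence
$$Y=\sigma-\mu(1)-\nu(k)\ge1-\frac{\mu(1)}\sigma-\nu(k)\ge1-(1-\Omega(1))L^{-\varepsilon}.$$
As $W(K)\ge(\frac D{4K})^\varepsilon\ge L^{-\varepsilon}$, this proves (1).

**Step 3: Assembling the graph.** Let $\xi=\min\{1,Y/X\}=\Omega(1)$, and let $n$ be large. We plan $\xi n\mu(a)/2$ rows for each $a\in[k,K)$, allowing fractions for now. By Step 1, bucket $a$ receives at most $n\mu(a)$ vertices.

The small decoys put at most $n\nu(k)\le2^Bn\frac\theta k(\frac Dk)^\varepsilon$ vertices into any bucket $r<k_0$. By Lemma 3.5(3) applied to $k_0$, this is at most $n\mu(r)$. Clients and small decoys together number at most $\xi Xn\le Yn$. We can therefore distribute the rows among the values of $r$ so that no bucket $r<k$ exceeds $n\mu(r)$.

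Round the number of traps of each type down. The resulting graph $G_0$ has $n\min\{X,Y\}-O_*(1)$ vertices. By (1), Lemma 4.2 extends it to a PLB-U graph $G$.

Let $R\ge\xi n\mu(k)/2-O_*(1)$ be the total number of rows. There are $O(RL/k)=O(R/L)$ guards. Lemma 3.5 gives $\nu(K)=O(\mu(k)/L)$, so $\gamma(G)\le(1+O(1/L))R$. By Lemma 5.4, the greedy algorithm picks at least $\lambda_0R$ vertices. Since $\lambda_0=O(L)$, its ratio is at least $\ln\Lambda-O(1)$. ∎

**Theorem 5.6.** *For $1<\beta\le2$, the worst-case ratio of the greedy algorithm on PLB-U graphs with at most $n$ vertices is $\ln n-\ln\ln n\pm O_*(1)$.*

*Proof.* Slavík [18] proved that greedy set cover on $n$ elements has ratio at most $\ln n-\ln\ln n+O(1)$. This gives the upper bound.

For the lower bound, take a trap with $s$ columns, $m=\lceil\ln s\rceil\ge3$ edgeless rows and one guard. Number the clients column by column. While the unassigned clients are $1,\dots,r$ with $r\ge2m$, make the last $\lceil r/m\rceil+3$ of them a block. Add the remaining clients to the last block formed.

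Each step multiplies $r+4m$ by at least $1-1/m$, so there are at least $(m-1)\ln(s/6)$ blocks. The trap has $\Theta(ms)$ edges. Lemma 4.3 yields a PLB-U graph with $\Theta_*(ms)$ vertices and domination number at most $m+O_*(1)$. By Lemma 5.4, the greedy ratio on it is at least $\ln s-O_*(1)$. Choose $s=\Theta_*(n/\ln n)$. ∎

### 5.2 Maximum Independent Set

**Theorem 5.7.** *For every $\beta>1$, the minimum-degree greedy algorithm for Maximum Independent Set has ratio at most $4d_0$ on PLB-U graphs, where $d_0=(2\kappa/(1-2^{1-\beta}))^{1/(\beta-1)}$.*

*Proof.* We have $\mu(a)\le\kappa a^{1-\beta}$, so admissibility gives $d_0>1$. Let $k$ be the power of two in $[d_0,2d_0)$. Then $|V_k|\le n\kappa k^{1-\beta}/(1-2^{1-\beta})\le n/2$. While a vertex outside $V_k$ remains, each step deletes at most $k$ vertices. So the algorithm picks at least $n/(2k)$ vertices. ∎

### 5.3 Vertex Cover

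**Corollary 5.8.** *For $\beta>2$, the maximum-degree greedy algorithm for Minimum Vertex Cover has ratio at most $2+\ln(4D)$ on PLB-U graphs without isolated vertices.*

*Proof.* The optimum $\tau$ is at least $\gamma$. With $k$ as in Theorem 5.2, at most $|V_k|\le\tau$ picks cover $k$ or more new edges. The charging argument of Lemma 5.1, applied to edges, bounds the number of other picks by $H_k\tau$. ∎

## 6 Beating the Greedy Algorithm

Let $x\in[0,1]^V$ minimize $X=\sum_vx_v$ subject to $\sum_{v\in N^+(u)}x_v\ge1$ for all $u$. Then $X\le\gamma$ and $\sum_vx_vw(v)\ge n$.

We use randomized rounding with alteration [19]. Large coordinates of $x$ are comparatively cheap to round, an effect that Saket and Sviridenko [17] used for set cover with bounded frequencies.

**Lemma 6.1.** *A dominating set of size at most $1+X+\sum_v(1-w(v)^{-x_v})$ can be found in deterministic polynomial time.*

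*Proof.* Pick each $v$ independently with probability $1-w(v)^{-x_v}$, and then add all undominated vertices. Fix $u$, and let $\bar x_v\le x_v$ be the values on $N^+(u)$ scaled to have sum 1. By the weighted AM–GM inequality, $u$ is undominated with probability
$$\prod_{v\in N^+(u)}w(v)^{-x_v}\le\prod_{v\in N^+(u)}w(v)^{-\bar x_v}\le\sum_{v\in N^+(u)}\frac{x_v}{w(v)}.$$
Summed over $u$, this is at most $X$. Rounding each probability up to a rational, by at most $1/n$, adds at most 1 to the expected size. The method of conditional expectations then removes the randomness. ∎

For the rest of this section, $G$ has PLB-U with $\beta>2$, $D$ is large, and $\alpha=\min\{1,2/\varepsilon\}$. The next lemma says that either $X$ is large or $x$ puts much weight on large coordinates.

**Lemma 6.2.** *Let $L/2\le\ell\le L$, $q(y)=\min\{\ell y,\ell^2y^2\}$ and $Q=\sum_vq(x_v)$. Then $X+Q=\Omega(\theta nL^\alpha/D)$.*

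*Proof.* Choose powers of two $h\in(\ell/2,\ell]$ and $p\in[4D/h^\alpha,8D/h^\alpha)$. We split $\sum_vx_vw(v)$ by degree. Degrees below $p$ contribute at most $pX$. Degrees at least $ph\ge4D$ contribute at most $nT(ph)\le(1-\theta)n$.

Every other vertex has $w(v)\le p\ell$, and therefore
$$x_vw(v)\le4p\,q(x_v)+\frac{w(v)^2}{16p\ell^2}.$$
This is immediate if $\ell x_v\ge1$, and it is AM–GM otherwise. Consider the bucket $a=pu$, where $1\le u<h$. By Lemma 3.5(1), the sum of the last term over this bucket is at most
$$n\mu(a)\frac{(2a)^2}{16ph^2}\le\frac{\theta n}8\,h^{\alpha\varepsilon-2}u^{1-\varepsilon}\le\frac{\theta n}{8u}.$$
The last step uses $\alpha\varepsilon\le2$, $u\le h$ and $\alpha\le1$.

Summing over all buckets gives $n\le pX+4pQ+\theta n/4+(1-\theta)n$. Hence $X+4Q\ge3\theta n/(4p)$, and $p\le32D/L^\alpha$. ∎

**Theorem 6.3.** *For $\beta>2$ and $D$ large, a deterministic polynomial-time algorithm approximates MDS on PLB-U graphs within $\ln D-\min\{\frac3{\beta-1},\frac2{\beta-2}\}\ln\ln D+O(1)$.*

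*Proof.* The coefficient in the statement equals $c=(2+\alpha)/(1+\varepsilon)$, and $2/B\le c\le3$. Let $A\ge1$ be a constant chosen below. Let $k$ be the power of two in $[AD/L^c,2AD/L^c)$, and let $\ell=\ln k$. For large $D$ we have $L/2\le\ell\le L$.

Put $s_v=\max\{0,\ln(w(v)/k)\}$. Since $1-e^{-y}\le y-\frac13\min\{y,y^2\}$ for $y\ge0$,
$$1-w(v)^{-x_v}\le1-e^{-\ell x_v}+s_vx_v\le\ell x_v-\tfrac13q(x_v)+s_vx_v.\tag{2}$$
Moreover,
$$s_vx_v-\tfrac16q(x_v)\le36(s_v^2+s_v^3)/\ell^2.\tag{3}$$
Indeed, if $\ell x_v\le1$, the left side is at most $3s_v^2/(2\ell^2)$. Otherwise it equals $(s_v-\ell/6)x_v$. This is positive only if $s_v>\ell/6$, and then it is at most $s_v\le36s_v^3/\ell^2$.

Vertices of degree below $k$ have $s_v=0$, and vertices in bucket $2^ik$ have $s_v\le i+1$. By Lemma 3.5(1), the right sides of (3) sum to at most
$$\frac{72}{\ell^2}\sum_{i\ge0}(i+1)^3\,2^{-i}\,\frac{\theta n}{2k}\left(\frac{2D}k\right)^\varepsilon=O\!\left(\frac{\theta nL^\alpha}{AD}\right).$$
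Neither this implied constant nor the one in Lemma 6.2 depends on $A$. So we can choose $A=A(B)$ such that the sum is at most $(X+Q)/6$.

By (2) and (3), the dominating set of Lemma 6.1 has size at most $1+(\ell+2)X\le(\ell+3)\gamma$. ∎

## 7 Hardness of Approximation

We follow the partition-system reductions of Lund and Yannakakis [12], Feige [7] and Moshkovitz [13]. For $\beta>2$ we scale the parameters as Trevisan [20] does. Our embeddings need control of the number of sets and of the element frequencies, so we give the reduction in full.

A *Label Cover* instance consists of a bipartite multigraph with sides $U$ and $Z$, an alphabet $\Sigma$, and a possibly partial map $\pi_e\colon\Sigma\to\Sigma$ for every edge $e$. A labeling of the vertices satisfies $e=uz$ if $\pi_e$ maps the label of $u$ to the label of $z$. The *value* is the largest fraction of edges that a labeling satisfies.

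**Theorem 7.1.** *On biregular instances, the following problems are NP-hard.*

1. *([1, 16]; see [7].) For any fixed $\delta\in(0,\frac12]$, distinguishing value 1 from value at most $\delta$, where $|\Sigma|$ and all degrees are at most $\delta^{-c}$. Here $c\ge1$ is an absolute constant.*
2. *([6, 14].) For any fixed $j$, distinguishing value 1 from value at most $(\ln N)^{-j}$, where the instance size $N$ bounds the numbers of vertices, edges and labels.*

The instances in (2) are parallel repetitions of the biregular instances of [14]. We may assume that $|U|$ exceeds any given constant, since otherwise exhaustive search applies. Let $d$ be the degree of the vertices in $Z$, and write $[d]=\{1,\dots,d\}$.

**Definition 7.2.** Let $\lambda\ge2$. A family $\Phi$ of maps $\Sigma\to[d]$, with repetitions allowed, is *$\lambda$-evasive* if the following holds. For all sets $I_b\subseteq[d]$ ($b\in\Sigma$) with $\sum_b|I_b|\le\lambda d$ and $\max_b|I_b|\le d/\lambda^2$, some $\phi\in\Phi$ satisfies $\phi(b)\notin I_b$ for all $b$.

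Given such a family, we define a set cover instance with universe $Z\times\Phi$. Number the edges at each $z\in Z$ from 1 to $d$. For $u\in U$ and $y\in\Sigma$, the set $S_{u,y}$ contains $(z,\phi)$ if, for some $i$, the $i$-th edge $e$ at $z$ ends in $u$ and $\phi(\pi_e(y))=i$.

**Lemma 7.3.** *If the value is 1, there is a cover by $|U|$ sets. If the value is less than $1/(4\lambda^6)$, every cover has more than $(\lambda-1)|U|$ sets.*

*Proof.* Let $f$ be a labeling that satisfies all edges. The element $(z,\phi)$ lies in $S_{u,f(u)}$, where $u$ is the other end of edge number $\phi(f(z))$ at $z$. This proves the first claim.

Now take a cover by at most $(\lambda-1)|U|$ sets. Let $A_u$ be the set of labels $y$ for which $S_{u,y}$ is used. Call $z$ *good* if the average of $|A_u|$ over the edges $uz$ at $z$ is at most $\lambda$. By biregularity and Markov's inequality, at least a $1/\lambda$ fraction of $Z$ is good.

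Fix a good $z$ with edges $e_i=u_iz$, and put $I_b=\{i:b\in\pi_{e_i}(A_{u_i})\}$. Then $\sum_b|I_b|\le\lambda d$. Every $(z,\phi)$ is covered, so every $\phi$ has $\phi(b)\in I_b$ for some $b$. By evasiveness, some $b$ has $|I_b|>d/\lambda^2$. Give $z$ this label. At most $d/(2\lambda^2)$ indices $i$ have $|A_{u_i}|>2\lambda^3$, so at least $d/(2\lambda^2)$ indices in $I_b$ have $|A_{u_i}|\le2\lambda^3$.

Label each $u$ with $A_u\ne\emptyset$ by a uniformly random member of $A_u$. The expected fraction of satisfied edges is at least $\frac1\lambda\cdot\frac1{2\lambda^2}\cdot\frac1{2\lambda^3}=\frac1{4\lambda^6}$. ∎

If some element lies in no set, the value is not 1 and the reduction can stop. We assume from now on that this does not happen.

### 7.1 Approximation Hardness for $\beta>2$

When $t$ is large, the low buckets are too small for the elements of this instance. We therefore raise the degrees of the elements by edges that do not make them easier to cover.

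**Theorem 7.4.** *For $\beta>2$ and $D$ large, it is NP-hard to approximate MDS within $\ln D-O(\ln\ln D)$ on simple graphs with PLB-U, PLB-L and PLB-N. One may take $c_2=c_1/(2\sigma)$ and any $c_3>0$.*

*Proof.* Apply Theorem 7.1(1) with $\delta=L^{-7}$. The degrees and $|\Sigma|$ are at most $P=L^{7c}$. Put
$$C=7c(2B+5)+2,\qquad\lambda=L-C\ln L,\qquad M=\lceil P^2e^{\lambda+1}\rceil.$$
For large $D$ we have $\lambda\ge2$, $\delta<1/(4\lambda^6)$ and $D/L^C\le M\le3P^2D/L^C$.

**Step 1: An evasive family.** Let the sets $I_b$ be as in Definition 7.2, and put $p_b=|I_b|/d\le\frac14$. A uniformly random map avoids them with probability
$$\prod_b(1-p_b)\ge\exp\Big(-\sum_b(p_b+p_b^2)\Big)\ge e^{-\lambda-1}.$$
There are at most $2^{P^2}$ choices of the sets $I_b$. So $M$ random maps fail to be evasive with probability at most $2^{P^2}e^{-P^2}<1$. All these quantities are independent of the input size, and we find an evasive family of $M$ maps by exhaustive search.

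**Step 2: The graph $G_0$.** For each $z$, the $M$ elements $(z,\phi)$ meet at most $P^2$ sets. Partition them into at most $P^2$ nonempty *cells*, each contained in one set. Enlarge every cell to exactly $M$ elements by duplicating its members. A duplicate lies in the same sets as its original, so the covers do not change.

Let $G_0$ be the incidence graph of this set system, with two additions.

- Split the set vertices into at most $P|U|/M+1$ groups of size at most $M$, and join each group to a new *guard*.
- Put an $r$-regular graph on each cell, where $r$ is the power of two in $(P^2+t,\,2(P^2+t)]$. We have $r<M$ by Lemma 3.5.

A cover together with the guards dominates $G_0$. Conversely, a dominating set yields a cover that is no larger: discard the guards, and replace each element by a set containing its cell.

**Step 3: The buckets.** Let $n=\lceil D|U|/L\rceil$. Since $|Z|\le P|U|$, there are at most $P^3M|U|\le3P^5L^{1-C}n$ elements. Each lies in at most $P^2<r$ sets, so all of them are in bucket $r$. As $t<r\le2P^2(t+1)$,
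$$\mu(r)\ge3^{-B}c_1\left(\frac{t+1}r\right)^{\beta-1}\ge\tfrac12(6P^2)^{-B}.$$
By the choice of $C$, the number of elements is at most $\min\{n/4,\,n\mu(r)/2\}$.

All degrees in $G_0$ are at most $P^3M+1$. Let $k$ be the least power of two above this number, so that $D/L^C\le k=O(P^5D/L^C)$. By Lemma 3.5(3), every bucket $a\le k$ has
$$n\mu(a)=\Omega\!\left(\frac{nL^{C-1}}{P^5D}\right).$$
There are at most $2P|U|\le2PLn/D$ set vertices and guards, which is less than half of this. Hence every bucket $a$ of $G_0$ has at most $n\mu(a)$ vertices.

**Step 4: The gap.** Let $K$ be the power of two in $(D/16,D/8]$. Then $K\ge k$, $W(K)>1$ and $\nu(K)=O(1/D)$. Also $|V(G_0)|+n\nu(K)\le n/2$. Lemma 4.2 extends $G_0$ to a graph $G$ with all three PLB properties.

If the Label Cover instance has value 1, then
$$\gamma(G)\le|U|+P|U|/M+1+n\nu(K)=(1+O(1/L))|U|.$$
If it has value at most $\delta$, then $\gamma(G)\ge\gamma(G_0)>(\lambda-1)|U|$. The quotient is at least $L-C\ln L-O(1)$. ∎

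### 7.2 Approximation Hardness for $1<\beta\le2$

Here $\lambda$ grows with the input, so we need an explicit evasive family. We obtain it from the anti-universal sets of Naor, Schulman and Srinivasan.

**Theorem 7.5 ([15]; see also [7]).** *Fix $q\ge2$. For $r\le N$ there is a family of $(\frac q{q-1})^rr^{O(\log r)}\log N$ maps $[N]\to[q]$ with the following property. If one value is forbidden at each of at most $r$ points, then some map avoids all forbidden values. The family can be constructed in time polynomial in $N$ and its size.*

**Theorem 7.6.** *For $1<\beta\le2$ and every $\eta>0$, it is NP-hard to approximate MDS within $(1-\eta)\ln n$ on simple PLB-U graphs.*

*Proof.* Fix a large integer $q$, apply Theorem 7.1(2) with $j=7$, and let $\lambda=q^2\ln N$. For large $N$ we have $(\ln N)^{-7}<1/(4\lambda^6)$ and $\lambda\ge q^3$.

Identify $\Sigma$ with a subset of $[N]$. Let $\Phi$ consist of all maps $\psi\circ\chi$, where $\psi\colon[q]\to[d]$ is arbitrary and $\chi$ comes from Theorem 7.5 with $r=\lceil(q+1)\lambda\rceil$. Then
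$$\ln|\Phi|\le q\ln N+\tfrac{q+1}{q-1}\lambda+o(\lambda)=(1+O(1/q))\lambda,$$
so $\Phi$ can be constructed in polynomial time.

To see that $\Phi$ is $\lambda$-evasive, take sets $I_b$ as in Definition 7.2 and choose $\psi$ uniformly at random. By Markov's inequality, $\sum_b|\psi^{-1}(I_b)|\le r$ with probability at least $1/(q+1)$. The probability that $|\psi^{-1}(I_b)|\ge2$ for some $b$ is at most
$$\binom q2\sum_b\left(\frac{|I_b|}d\right)^2\le\binom q2\frac1\lambda<\frac1{q+1}.$$
So for some $\psi$, the sets $\psi^{-1}(I_b)$ forbid one value at each of at most $r$ points. Some $\chi$ avoids these values, and $\psi\circ\chi$ is the required map.

Let $G_0$ be the incidence graph of the set cover instance, with one guard adjacent to all set vertices. It has $O(N^3|\Phi|)$ edges. Lemma 4.3 extends it to a PLB-U graph $G$ on $n$ vertices with $\ln n\le(1+O(1/q))\lambda$.

By Lemma 7.3, $\gamma(G)\le|U|+O_*(1)$ if the value is 1, and $\gamma(G)>(\lambda-1)|U|$ in the other case. For $q$ and $|U|$ large enough, a $(1-\eta)\ln n$-approximation distinguishes the two cases. ∎
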